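# Complexity Threshold and Critical Removal Fractions for Growing Directed Networks in Damage Size Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gecow's simulations, the distribution of damage size in a growing Kauffman network with $K$ inputs per node and $s$ signal variants splits into two peaks. The appearance of an empty gap between them was proposed as a complexity threshold. Here the large-network distribution is analysed rigorously, for the damage algorithm of those simulations, on scale-free and single-scale networks grown with any fraction $\rho<1/2$ of node removals. The damaged fraction concentrates on at most two values. The gap between them has exponentially small probability, and the threshold grows as the logarithm of the number of trials. For scale-free networks the right peak is found exactly. It lies at the Derrida level, previously expected for all types of Kauffman network, only if $\rho\le 1/(K+1)$. Above this critical value, links condense on the environment and the peak is lower. For $\rho\ge(s-1)/(2s-1)$ it is absent for every $K$.

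## 1. Introduction

### 1.1 The gap between two peaks - what has to be shown

When is a functioning network large enough to be called complex? Gecow (2010b) answers by disturbing one node and recording the size of the resulting damage. As the network grows, the histogram separates into a left peak of fade-outs and a right peak of avalanches. The size at which an area of zero frequency opens between them is taken as the threshold.

This picture rests on simulations of up to 4000 nodes, and it leaves three questions.

1. How improbable is the gap, and how does the threshold depend on the number of trials?
2. Does the right peak approach the same level for every type of Kauffman network, as assumed there?
3. Does every growing network with $(s,K)\ne(2,2)$ eventually become complex?

We answer them for a family containing the types $sf$, $sh$, $ss$ and $si$, which Gecow regards as the most important for applications. The first answer is a logarithmic law. The other two are negative, and for scale-free networks we find the exact boundaries.

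### 1.2 Plan of the paper

Earlier work is recalled in ch.2 and the networks are defined in ch.3. The results are stated and interpreted in ch.4. They are proved in ch.5.

## 2. What Is Known from Earlier Work

### 2.1 Parameters ($s$, $K$, $N$, $d$) and the damage algorithm

A network has $N$ nodes, each with $K\ge2$ inputs and $s\ge2$ equally probable states. In the `reversed-annealed' algorithm (Gecow, 2010a,b), a node reached by damage is calculated once, and its state changes with probability $p=1-1/s$.

These decisions can be made in advance. Call each node *open* with probability $p$, independently, and choose a uniform *seed* node. The damaged set is the smallest set containing the seed and every open node that has an input from the set. Its size is $D$, and $d=D/N$ (with $d=0$ if $N=0$).

The annealed approximation of Derrida and Pomeau (1986), extended to $s>2$, predicts that avalanches end at the largest fixed point of
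$$g(z)=p\,[1-(1-z)^K].$$

### 2.2 Related results and borrowed ideas

For independent uniform inputs (type $er$), avalanches of this kind are analysed by Samuelsson and Socolar (2006). Chatterjee and Durrett (2011) and Mountford and Valesin (2013) prove persistence of a related annealed process on such graphs.

Percolation has been studied on directed graphs with given degrees (van Ieperen and Kryven, 2020) and on preferential attachment graphs (Alimohammadi et al., 2021; Hazra et al., 2023). Giant components under node removal are treated by Díaz et al. (2022) and Mann and Dobson (2026). These models lack two features needed here: insertion of nodes into existing links, which creates feedbacks, and inheritance of the links of a removed node.

The closest structural result is due to Ben-Naim and Krapivsky (2007). They find from rate equations that inheritance turns the root of a random recursive tree into a giant hub at every positive removal rate. Here insertion competes with that effect and gives a nonzero critical rate. Along a single path, the competition is that of the insertion-deletion process of Thorne et al. (1991).

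Our proof uses the method of types (Csiszár, 1998) and the differential equation method (Wormald, 1995).

## 3. Assumptions

### 3.1 Adding and removing nodes: networks $sf$, $sh$, $ss$, $si$

The receiving end of a link is called a *slot*. Node $v$ has slots $(v,1),\dots,(v,K)$, and there are $m\ge1$ permanent slots for the external outputs. Each slot has a *source*, which is a node or the environment. The environment is never removed or damaged. The source of $(v,1)$ is the *parent* of $v$.

Initially there are no nodes. We make $T$ steps. Each is a removal with probability $\rho<1/2$ and an addition otherwise; an empty network always receives an addition.

**Addition of $v$.** Draw a uniform slot $e$ and give its source to $(v,1)$. Independently, for each $j\ge2$, give $(v,j)$

- the source of a uniform slot (*scale-free rule*), or
- a uniform existing node, or the environment if there is none (*single-scale rule*).

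Finally *break* $e$, that is, make $v$ its source.

**Removal.** Delete a uniform node with its slots. Its parent becomes the source of all its outgoing links.

The parent relation always forms a tree rooted at the environment, so removal is well defined. The $N$ nodes present at the end are the *survivors*, and $N/T\to1-2\rho$.

The two rules give $sf$ and $ss$ for $\rho=0$, and $sh$ and $si$ for $\rho=0.3$. Gecow's description leaves some details open. We have fixed the initial network, allowed repeated draws, and let the environment gain links by copying and inheritance like any other source.

### 3.2 Coefficient $\beta$ and level $d_\beta$

Put
$$r=\frac{\rho}{1-2\rho},\qquad a=1+r,\qquad b=\frac aK,\qquad
\beta=\min\Big(1,\frac br\Big)=\min\Big(1,\frac{1-\rho}{K\rho}\Big),$$
with $\beta=1$ for $\rho=0$. Let $d_\beta$ be the largest root in $[0,1]$ of
$$d=g(\beta d).\tag{1}$$
Thus $d_1$ is the Derrida level. By concavity, $d_\beta>0$ exactly when $pK\beta>1$. The difference $g(\beta d)-d$ is positive on $(0,d_\beta)$ and negative above $d_\beta$, and $d_\beta$ is continuous in $\beta$.

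## 4. Results

Throughout, $s,K,m,\rho$ and the rule are fixed, and $T\to\infty$.

### 4.1 Two peaks and the gap

**Theorem 1.** *There is a constant $d^*\ge0$ such that the following hold for every $\delta>0$.*

*(a) For some $\gamma>0$ and all large $T$, $\;P(\delta\le d\le d^*-\delta)\le e^{-\gamma T}$.*

*(b) $P(d\ge d^*+\delta)\to0$.*

*(c) $\liminf P(D=1)\ge s^{-K}$. If $d^*>0$, then also $\liminf P(|d-d^*|<\delta)>0$.*

*For the scale-free rule, $d^*=d_\beta$. For the single-scale rule, $d^*=d_1$ if $\rho\le1/(K+1)$, and $d^*\ge d_\beta$ otherwise.*

### 4.2 Dependence of the threshold on the number of trials

**Theorem 2.** *Let $I\subset(0,d^*)$ be a closed interval of positive length. There are $\kappa,\gamma,T_0>0$ such that*
$$\kappa s^{-T}\le P(d\in I)\le e^{-\gamma T}\qquad(T\ge T_0).$$

Consider $M$ independent trials, with $M\to\infty$. With probability tending to one, $I$ is hit if $T_0\le T\le\ln M/(2\ln s)$, and is empty if $T\ge(2/\gamma)\ln M$. The complexity threshold is therefore of order $\ln M$.

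### 4.3 Two critical removal fractions

**Theorem 3.** *For the scale-free rule, the fraction of links starting at the environment tends in probability to $1-\beta$.*

For $(s,K)\ne(2,2)$, scale-free networks thus have three regimes.

| Removal fraction | Share of links from the environment | Right peak |
|---|---|---|
| $\rho\le\frac1{K+1}$ | $0$ | at $d_1$ |
| $\frac1{K+1}<\rho<\frac{s-1}{2s-1}$ | $1-\beta$ | at $d_\beta\in(0,d_1)$ |
| $\frac{s-1}{2s-1}\le\rho<\frac12$ | $1-\beta$ | absent |

The network $sh$ lies in the middle regime for every $K\ge3$. Equation (1) gives:

| $s,K$ | 2,3 | 2,4 | 4,3 | 4,4 |
|---|---|---|---|---|
| Derrida level | 0.382 | 0.456 | 0.736 | 0.747 |
| Right peak of $sh$ | 0.193 | 0.175 | 0.666 | 0.630 |

### 4.4 Remarks on interpretation and scope

Gecow also considers defining the threshold by the peak reaching 90% of the Derrida level. In three of the four cases above, the limiting peak falls short of this level although the gap opens. This supports his preference for the gap criterion.

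The theorems concern the algorithm of ch.2.1 and the networks of ch.3.1. They make no claim about the full deterministic dynamics or about damage on the external outputs. The rate $\gamma$ is not computed, and no closed formula is given for $d^*$ in single-scale networks with $\beta<1$.

## 5. Explanation and Proof of the Two Peaks

Feedbacks prevent us from calculating the damage in order of growth. Instead we guess each node's final status at its birth, and count the guesses that turn out to be correct.

### 5.1 Colourings

Fix $\eta\in[0,1]$ and *mark* each survivor independently with probability $\eta$. Marked nodes will serve as auxiliary seeds.

A *colouring* assigns $\sigma_v\in\{0,1\}$ to every node ever added. The environment, and initially the outputs, have colour 0. When $v$ is added, each of its slots takes the current colour of the slot or node drawn for it. Call this vector $c_v\in\{0,1\}^K$. The broken slot then takes colour $\sigma_v$. Removal changes no colours.

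The *response* $\tau_v$ of a removed node is the last colour of $(v,1)$. The response of a survivor is 1 if it is marked, or if it is open and has a slot of colour 1 at the end. Otherwise it is 0. A colouring is *$\theta$-consistent* if $\sigma_v\ne\tau_v$ for at most $\theta T$ nodes.

The *heir* of $v$ is at first $v$ itself. Whenever the heir is removed, its parent becomes the heir. Let $A(Z)$ be the union of the damaged sets of the seeds in $Z$, and let $\sigma^Z_v=1$ exactly when the final heir of $v$ lies in $A(Z)$.

Under $\sigma^Z$, a removed node has the colour of its parent at removal. By induction, every slot always has the colour of its source. Consequently:

- if $\eta=0$, then $\sigma^Z_v=\tau_v$ for all $v\notin Z$;
- if $Z$ is the set of marked nodes, then $\sigma^Z=\tau$.

The *summary* of a colouring has three entries:

- the fraction $d$ of survivors of colour 1;
- the final fraction of slots of colour 1;
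- the function $F(t)=T^{-1}\sum\sigma_v$, summed over nodes born by step $tT$ and interpolated linearly on $[0,1]$.

Since $F$ is 1-Lipschitz, summaries lie in a compact space under the supremum distance.

### 5.2 Equations for a large network

The *schedule* records the kind of every step and which nodes are removed. Given the schedule, all wiring draws are independent and uniform.

Represent a node by its birth and removal steps divided by $T$, with removal time $\infty$ for survivors. A *box* is a product of two intervals with rational or infinite ends.

The number $n$ of present nodes is a reflected random walk with drift $1-2\rho$. At a removal, any given group loses a member with probability equal to its share of $n$. The Azuma and Gronwall inequalities therefore show that each box count, divided by $T$, converges, with exponentially small probability of any fixed deviation. In the limit, births have density $1-\rho$, and a node born at $t$ is present at $t'$ with probability $(t/t')^r$.

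In the time $u=\ln t\le0$, nodes are removed at rate $r$ and slots are broken at rate $b$. An average over the birth times $u'$ of the nodes present at $u$ is
$$\langle\varphi\rangle_u=\int_{-\infty}^u a e^{-a(u-u')}\varphi(u')\,du'.$$

Consider continuous functions $x,\xi$ and measurable functions $y_0,y_1$ from $(-\infty,0]$ to $[0,1]$. Here $x$ and $\xi$ will be the mean birth colours of first slots and of other slots. The function $y_i$ will be the mean colour of new nodes with $c_{v,1}=i$.

Put $\Psi_u(z)=y_0(u)(1-z)+y_1(u)z$. A *flow line* is a real solution of
$$X'=b\,[\Psi_u(X)-X].\tag{2}$$
The map $\Phi_{u,u'}:X(u)\mapsto X(u')$, for $u\le u'$, is affine, has slope in $(0,1]$ and preserves $[0,1]$. The *final means* are
$$\zeta_1(u)=\Phi_{u,0}(x(u)),\qquad \zeta(u)=\Phi_{u,0}(\xi(u)).$$
Define
$$G(z,\zeta)=\eta+(1-\eta)p\,[1-(1-z)(1-\zeta)^{K-1}],$$
$$B_{u',u}(z)=\int_u^0 re^{-r(u''-u)}\Phi_{u,u''}(z)\,du''+e^{ru}G\big(\Phi_{u,0}(z),\zeta(u')\big).\tag{3}$$
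This is the mean response of a node born at $u'$ and present at $u$, whose first slot then has mean colour $z$. It is affine in $z$ with slope in $[0,1]$.

We call $(x,\xi,y_0,y_1)$ a *solution* if, almost everywhere,
$$y_0=B_{u,u}(0)\ \text{ where }x<1,\qquad y_1=B_{u,u}(1)\ \text{ where }x>0,\tag{4}$$
$$x(u)=\Big\langle\Phi_{u',u}\Big(\frac{x(u')+(K-1)\xi(u')}K\Big)\Big\rangle_u,\tag{5}$$
$$\xi=x\ \text{ (scale-free)},\qquad
\xi(u)=\big\langle B_{u',u}(\Phi_{u',u}(x(u')))\big\rangle_u\ \text{ (single-scale)}.\tag{6}$$
Write $y(u)=\Psi_u(x(u))$. The summary of a solution consists of
$$d=\langle G(\zeta_1,\zeta)\rangle_0,\qquad x(0),\qquad F(t)=(1-\rho)\int_0^t y(\ln t')\,dt'.$$

Now fix a schedule and any numbers $\pi_v(c)\in[0,1]$. Let $Q_\pi$ be the law under which the network is grown as usual and each new node receives colour 1 with probability $\pi_v(c_v)$. Consider three kinds of counters.

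1. For each box and each $c,c'$: the nodes of the box born so far with birth vector $c$ and current (or last) vector $c'$.
2. For each $i$: the nodes born so far with $c_{v,1}=i$ and $\sigma_v=1$.
3. For each box and each $c$: its survivors with $c_v=c$ and $\tau_v=1$, counted by revealing openness and marks one node at a time after step $T$.

Subtracting conditional mean increments gives countably many martingales with uniformly bounded increments. Enumerate these martingales and the boxes.

An outcome is *$k$-typical* if $T\ge k$, the first $k$ box counts are within $T/k$ of their limiting predictions, the first $k$ martingales stay within $T/k$ of zero, and
$$\Big|\sum_{v\in J,\ c_v=c}(\sigma_v-\tau_v)\Big|\le T/k\quad\text{for all boxes $J$ and all }c.\tag{7}$$
Schedules and $\pi$ are arbitrary here. Let $\Sigma_\eta$ be the closed set of limit points of summaries of $k$-typical outcomes as $k\to\infty$.

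**Lemma 1.** *Every element of $\Sigma_\eta$ is the summary of a solution.*

*Proof.* At a given step, let $x$ be the mean colour of the $S$ present slots. Let $\xi$ be $x$ for the scale-free rule, and the mean colour of present nodes for the single-scale rule. Given the past, the coordinates of $c_v$ are independent with means $x,\xi,\dots,\xi$.

Let $y_i$ be the probability that $\sigma_v=1$, given the past and $c_{v,1}=i$. In an addition step, every slot of colour $i$ is overwritten by 1 with probability $y_i/S$, and by 0 with probability $(1-y_i)/S$.

Both $x$ and $\xi$ change by $O(1/n)$ per step. Pass to a subsequence on which they converge locally uniformly for $t>0$, the rescaled counters converge uniformly, and the $y_i$, weighted by the indicator of addition, converge weakly. The rescaled martingales vanish. The drifts are affine in the $y_i$, so they pass to the limit.

Take a box whose birth times are bounded away from zero and precede its removal times. Until its removals begin, its counters of kind 1 satisfy a linear system with bounded coefficients. Nodes enter with the product law above, and each coordinate changes $0\to1$ at rate $by_0$ and $1\to0$ at rate $b(1-y_1)$. By uniqueness, the solution is the mixture over birth times of independent coordinates whose means follow (2).

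During a removal interval of length $\varepsilon$ in $u$, only a fraction $O(\varepsilon)$ of this group changes colours. Refining the boxes therefore shows that the same description holds up to each node's removal, or up to $u=0$. By the counters of kind 3, mean responses are given by (3).

Averaging over present slots gives (5). By (7), mean colours equal mean responses in every box and for every $c$. Applied to nodes with given birth times and given $c_{v,1}$, this yields (4) and the formula for $F$. Applied to nodes present at $u$, it yields (6) and the formula for $d$. ∎

### 5.3 Counting the consistent colourings

There are exponentially many colourings, so a direct union bound is too weak. A symmetry of the growth rule compensates for their number.

**Lemma 2.** *For every $\eta$ and $\delta>0$ there are $\theta,\gamma>0$ such that, for large $T$, with probability at least $1-e^{-\gamma T}$, every $\theta$-consistent colouring has its summary within $\delta$ of $\Sigma_\eta$.*

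*Proof.* By compactness, choose $k$ such that every $k$-typical outcome has its summary within $\delta$ of $\Sigma_\eta$. By Azuma's inequality, the martingale requirement fails with $Q_\pi$-probability at most $e^{-\gamma_0T}$ for large $T$. Here $\gamma_0>0$ depends on neither $\pi$ nor the schedule.

Let $h$ be the binary entropy in natural units. Choose $0<\theta\le1/((K+3)k)$ so small that
$$\psi=h(\theta)-\ln(1-2\theta)-(K+1)\theta\ln\theta<\gamma_0/2.$$
Condition on a schedule that satisfies the box requirement and has $n\ge(1-2\rho)\theta T/2$ at all steps after $\theta T$. The other schedules have exponentially small probability.

*Windows.* Divide the steps into $\ell$ consecutive windows of equal length, up to rounding. The *class* of a node is its birth window together with its removal window or survival. A node is *exceptional* if one of its slots is drawn during its birth or removal window. Let $\mathcal E$ be the set of these nodes.

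After step $\theta T$, each slot draw is of this kind with probability at most $q=4/((1-2\rho)\theta\ell)$, independently. Hence
$$P\big(|\mathcal E|>(K+1)\theta T\big)\le2^{KT}q^{\theta T}\le e^{-T}$$
for a large constant $\ell$. We also take $\ell>8/\theta$.

*Symmetry.* Fix $\sigma$. Divide the non-exceptional nodes into *cells* according to class and birth vector. There are at most $R=2^K\ell(\ell+1)$ cells.

Let $\phi$ permute nodes within cells and fix exceptional nodes. Replace every drawn slot $(w,j)$ by $(\phi w,j)$, leaving drawn outputs and drawn nodes unchanged. Move the openness and mark of $w$ to $\phi w$. Keep $\sigma$ fixed.

The new draws are admissible. Indeed, a slot of a non-exceptional node is drawn only strictly between its birth and removal windows, when its whole class is present. For the same reason, $\mathcal E$ is unchanged.

All birth vectors are also unchanged, by induction over the steps. Slot $(\phi w,j)$ starts with colour $c_{\phi w,j}=c_{w,j}$. It is then overwritten at the same steps, and by the same colours, as $(w,j)$ was before. Thus every draw returns its former colour.

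The permutations therefore act on the configurations with given $\mathcal E$ and birth vectors. They preserve probabilities and the summary, and they replace $\tau$ by $\tau\circ\phi^{-1}$.

Let cell $i$ have $n_i$ nodes, of which $k_i$ have $\sigma_v=1$. For uniform $\phi$, the vector $\sigma\circ\phi$ is uniform on $\prod_i\binom{n_i}{k_i}$ vectors. At most $e^{Th(\theta)}$ of them are within Hamming distance $\theta T$ of $\tau$. So the fraction of permutations that make $\sigma$ $\theta$-consistent is at most
$$e^{Th(\theta)}\prod_i\binom{n_i}{k_i}^{-1}.\tag{8}$$

This fraction is zero unless the absolute differences between the cell sums of $\sigma$ and $\tau$ total at most $\theta T$. In that case (7) holds, provided $|\mathcal E|\le(K+1)\theta T$. The only other contributions to (7) come from $\mathcal E$ and from at most four windows cut by the boundary of the box, and those windows account for at most $\theta T$ nodes.

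*Summing over $\sigma$.* Let $\Pi$ consist of the $\pi$ for which $\pi_v(c)$ depends only on $c$ and the class of $v$, and has the form $\theta+(1-2\theta)j/n$ with $0\le j\le n$ and $1\le n\le T$. Then $|\Pi|\le(T+1)^{2R}$. Put
$$L_\pi=\prod_v\pi_v(c_v)^{\sigma_v}(1-\pi_v(c_v))^{1-\sigma_v}.$$
Use the inequality
$$\binom nj^{-1}\le(n+1)(j/n)^j(1-j/n)^{n-j},$$
and take the $\pi$ given by the cell frequencies. Each non-exceptional node loses at most a factor $1-2\theta$ in $L_\pi$, and each exceptional node contributes at least $\theta$. Hence (8) is at most
$$(T+1)^Re^{\psi T}\sum_{\pi\in\Pi}L_\pi.$$

The vector $c_v$ depends on $\sigma$ only through nodes born before $v$. Weighting by $L_\pi$ and summing over all $\sigma$ therefore gives exactly the probability law $Q_\pi$.

On our schedule, an outcome that satisfies (7) and has its summary farther than $\delta$ from $\Sigma_\eta$ must violate the martingale requirement. The probability that some $\theta$-consistent colouring has such a summary is thus at most
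$$e^{-T}+(T+1)^{3R}e^{(\psi-\gamma_0)T},$$
which is exponentially small. ∎

### 5.4 Position of the right peak

Call a solution *regular* if $\beta=1$, or if $F(t)=o(t)$ as $t\to0$.

**Lemma 3.** *There is a constant $d^*$, with the values and the bound stated in Theorem 1, such that:*

*(i) every solution with $\eta<1$ and $d>0$ has $d\ge d^*$;*

*(ii) every regular solution with $\eta=0$ has $d\le d^*$.*

*For the scale-free rule, every regular solution has $x(0)=\beta d$.*

*Proof.* By (4), $y=B_{u,u}(x)$ almost everywhere. Differentiating (5) gives
$$x'=by+(a-b)\xi-ax.\tag{9}$$

**Scale-free rule.** Here (9) reads $x'=b(y-x)$, so $x$ is a flow line. Hence $d=G(x(0),x(0))$, and (3) gives $y'=r(y-x)$ with $y(0)=d$. It follows that
$$y-x=(d-x(0))e^{(r-b)u},\qquad rx-by=\text{const}.$$

If $b\ge r$, boundedness of $x$ forces $x(0)=d$. If $b<r$, then $x$ and $y$ have a common limit $\chi\in[0,1]$ at $-\infty$, and
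$$x(0)=\beta d+(1-\beta)\chi.$$
In this case regularity means $\chi=0$. In both cases $d\ge g(\beta d)$, with equality for regular solutions with $\eta=0$. All claims follow with $d^*=d_\beta$.

**Single-scale rule.** Take a solution with $\eta<1$ and $d>0$.

*Step 1: positivity.* Since $G<1$, we have $y<1$. By (9),
$$x(u)=\langle y+(K-1)\xi\rangle_u/K,\tag{10}$$
so $x<1$. Thus $y_0=B_{u,u}(0)\ge e^{ru}p\,\zeta(u)$.

The function $\zeta$ is continuous and $\zeta(0)=\xi(0)=d$. So $\zeta$ and $y_0$ are bounded away from zero on some interval $[u_1,0]$. For $u\le u_1$ we have $\zeta(u)\ge\Phi_{u_1,0}(0)>0$. Therefore $\zeta_-=\inf\zeta>0$.

It follows that $y>0$ and $x>0$. By (4), $\Psi_u=B_{u,u}$ almost everywhere.

*Step 2: $d\ge d_\beta$.* Fix $u_0<0$ and put
$$\Lambda=b\int_{u_0}^0e^{(r-b)u}du,\qquad \beta_0=\frac\Lambda{1+\Lambda}.$$
Then $\beta_0\to\beta$ as $u_0\to-\infty$. Let $z\in(0,1)$ solve $z=\beta_0G(z,\zeta_-)$. Let $X$ be the flow line with $X(0)=z$, and put
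$$Y(u)=\int_u^0re^{-r(u'-u)}X(u')\,du'+e^{ru}G(z,\zeta_-),\qquad W=Y-X.$$

By (3), $B_{u',u}(X(u))\ge Y(u)$. Hence $X'\ge bW$, while $Y'=rW$. So $W'\le(r-b)W$. Since $W(0)=z/\Lambda$, we obtain
$$W(u)\ge\frac z\Lambda e^{(r-b)u}>0,\qquad X(u_0)\le z-b\int_{u_0}^0W\le0.$$

Let $\Delta=\max(X-x,\,X-\xi,\,0)$ on $[u_0,0]$. In (5) and (6), a slot born before $u_0$ has mean at least $X(u)$, because flow lines do not cross. A slot born at $u'\ge u_0$ has mean at least $X(u)-\Delta(u')$. Using $Y\ge X$, we get
$$\Delta(u)\le a\int_{u_0}^u\Delta.$$
By Gronwall's inequality, $\Delta=0$.

All final means are therefore at least $z$. This gives $d\ge g(z)$ and $z\ge\beta_0g(z)$. As $z>0$, we have $z\ge\beta_0d_{\beta_0}$, and so $d\ge d_{\beta_0}$. Now let $u_0\to-\infty$.

*Step 3: the case $\beta=1$.* For $\eta=0$, repeat Step 2 with $\zeta_+=\sup\zeta$ in place of $\zeta_-$, and with $z$ defined by $1-z=\beta_0(1-G(z,\zeta_+))$. Now $W(0)=-(1-z)/\Lambda$. The inequalities reverse and give $W<0$ and $X(u_0)\ge1$.

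Thus all final means are at most $z$. Consequently $d\le g(z)$ and $z\le\beta_0g(z)+1-\beta_0$. Letting $\beta_0\to1$ gives $d\le d_1$. The lemma holds with $d^*=d_1$.

*Step 4: the case $\beta<1$.* Define $d^*$ as the infimum of $d$ over solutions with $\eta<1$ and $d>0$. Such solutions exist by Lemmas 1 and 2, since always $d\ge\eta$. Then (i) holds, and $d^*\ge d_\beta$ by Step 2.

To prove (ii), compare our solution with a regular one, written with tildes, that has $\tilde\eta=0$ and $\tilde d>0$. We must show $d\ge\tilde d$.

By (3), $\tilde y(u')\ge e^{-r(u-u')}\tilde B_{u',u}(\tilde\Phi_{u',u}(\tilde x(u')))$. Hence both $\tilde\xi(u)$ and $\langle\tilde y\rangle_u$ are at most $ae^{-u}\tilde F(e^u)/(1-\rho)$. Regularity and (10) show that $\tilde x,\tilde\xi\to0$ at $-\infty$.

Let $\lambda=\min(1,\inf\zeta/\tilde\zeta)$, which is positive by Step 1. The function $\tilde G$ is concave along rays from the origin, and strictly so when both arguments are positive. Thus
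$$G(\lambda z,\zeta(u))\ge\lambda\tilde G(z,\tilde\zeta(u))\qquad(0\le z\le1).\tag{11}$$
If $\lambda<1$ and $z$ is a final mean of the tilded solution, the two sides differ by at least a constant $\alpha>0$. This is because those means are bounded away from zero by Step 2.

For flow lines $X,\tilde X$ of the two solutions, $V=X-\lambda\tilde X$ satisfies
$$V'=-b(1+y_0-y_1)V+b\,[\Psi_u(\lambda\tilde X)-\lambda\tilde\Psi_u(\tilde X)].\tag{12}$$
Put $\Delta_1(u)=\max_{0\le z\le1}(\lambda\tilde\Psi_u(z)-\Psi_u(\lambda z))_+$. If $V(u)=0$ and $\tilde X(u)\in[0,1]$, then (12) gives $V\ge-b\int_u^0\Delta_1$ on $[u,0]$.

Inserting this and (11) into (3) gives $\Delta_1(u)\le b\int_u^0\Delta_1$. Hence $\Delta_1=0$ almost everywhere, and
$$\Phi_{u,u'}(\lambda z)\ge\lambda\tilde\Phi_{u,u'}(z),\qquad B_{u',u}(\lambda z)\ge\lambda\tilde B_{u',u}(z).$$

By (5) and (6), the function $\Delta_2=\max(\lambda\tilde x-x,\,\lambda\tilde\xi-\xi,\,0)$ satisfies $\Delta_2(u)\le\langle\Delta_2\rangle_u$. The right side has derivative $a(\Delta_2-\langle\Delta_2\rangle)\le0$ and tends to 0 at $-\infty$. So $\Delta_2=0$, and $d\ge\lambda\tilde d$.

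Suppose $\lambda<1$. The strict form of (11) gives $\xi(u)-\lambda\tilde\xi(u)\ge\alpha e^{ru}$. Along the flow lines starting at $\xi(u)$ and $\tilde\xi(u)$, it also makes the bracket in (12) at least $\alpha e^{ru'}$ at time $u'$. Since $1+y_0-y_1\le2$,
$$\zeta(u)-\lambda\tilde\zeta(u)\ge\alpha e^{(r+2b)u}+b\alpha\int_u^0e^{(r+2b)u'}du'\ge\frac{b\alpha}{r+2b}$$
for all $u$. This contradicts the definition of $\lambda$. Hence $\lambda=1$ and $d\ge\tilde d$. ∎

### 5.5 Depth, and absorption of old nodes by the environment

**Lemma 4.** *Let $\beta<1$. For any random seed sets $Z$, every subsequential limit law of the summary of $\sigma^Z$ satisfies $F(t)=o(t)$ almost surely.*

*Proof.* Condition only on the infinite sequence of kinds of steps. Put $q_j=1+1/S$ for an addition and $q_j=1-1/n$ for a removal, where $n$ and $S=Kn+m$ are taken before step $j$.

Almost surely, the first $j$ steps contain $\rho j+O(j^{2/3})$ removals. Using $\ln q_j\le q_j-1$ and summation by parts, we obtain
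$$\prod_{i<j\le i'}q_j\le C\,(i/i')^{r-b}\qquad(1\le i\le i').\tag{13}$$
Here and below, $C$ is almost surely finite and depends only on the conditioning sequence.

The *depth* of a node is its distance from the environment in the parent tree. The depth of a slot is that of its source. Let $\mu_j$ be the largest of the expected average depths, after step $j$, of three groups: outputs, first slots and other slots. Empty groups contribute zero.

An addition raises a slot's depth $H$ by one with probability $(H+1)/S$. The new slots have expected depth at most $(\mu_{j-1}+1)(1+1/S)$ and form a fraction $1/(n+1)$ of their groups. A removal lowers the depth of a slot, given that the slot remains, with probability at least $(H-1)/n$. In both cases,
$$\mu_j\le q_j\mu_{j-1}+\frac2{n+1}.$$
Since $r>b$, (13) gives $\mu_j\le C$.

Now let $H$ be the depth of the heir of a node born at step $i$. Initially its expectation is at most $C+1$. It rises with probability $H/S$ at an addition, and falls with probability $H/n$ at a removal. Its expectation is thus multiplied by $q_j$ at each step.

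By (13), the final heir differs from the environment with probability at most $C(i/T)^{r-b}$. Only then can the node have colour 1. So the conditional expectation of $F(t)$ is at most $Ct^{1+r-b}$ for $t\ge1/T$.

Fix $i_0\le i_1$. By Markov's inequality, for large $T$, the probability that $F(2^{-i})>2^{-i(1+(r-b)/2)}$ for some $i\in[i_0,i_1]$ is at most
$$\mathbb E\min\Big(1,\ C\sum_{i\ge i_0}2^{-i(r-b)/2}\Big).$$
The event is open, so the bound passes to the limit law. Let $i_1\to\infty$ and then $i_0\to\infty$. Since $F$ is nondecreasing, the claim follows. ∎

### 5.6 Proofs of the theorems

**The gap.** By Lemmas 1 and 3, the summaries in $\Sigma_0$ have $d\in\{0\}\cup[d^*,1]$. Apply Lemma 2 with $\eta=0$ and tolerance $\delta/2$. Outside an event of exponentially small probability,
$$|A(Z)|/N\notin[\delta,d^*-\delta]\quad\text{for all seed sets with }|Z|\le\theta T.\tag{14}$$
Taking a single seed proves Theorem 1(a).

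**No damage above the peak.** By Lemma 2, every subsequential limit law of the single-seed summary is carried by $\Sigma_0$. By Lemmas 1 and 4, it is carried by summaries of regular solutions. Lemma 3(ii) gives Theorem 1(b).

**The left peak.** A seed feeding $j$ other nodes causes no further damage with probability $s^{-j}$. The mean of $j$ over seeds is at most $K$. Jensen's inequality gives the bound $s^{-K}$ in every nonempty network.

**The right peak.** Let $0<\delta<d^*/3$ and take $\theta$ from (14). Let $Z$ be the marked set for $\eta=\theta/2$. Every solution for this $\eta$ has $d\ge\eta>0$, and hence $d\ge d^*$. By Lemma 2 and a binomial tail bound, outside an event of exponentially small probability,
$$|A(Z)|>(d^*-\delta)N,\qquad |Z|\le\theta T.$$

Add the seeds of $Z$ one at a time. By (14), the damaged fraction must jump across $[\delta,d^*-\delta]$. Some single seed therefore damages more than $(d^*-2\delta)N>\delta N$ nodes. By (14) again, it damages more than $(d^*-\delta)N$.

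Let $\mathcal B$ be the set of all seeds with this last property. We have shown that $P(Z\cap\mathcal B=\emptyset)\le e^{-\gamma_1T}$ for some $\gamma_1>0$ and large $T$. The set $\mathcal B$ does not depend on the marks, so for every $\kappa>0$,
$$(1-\eta)^{\kappa T}P(|\mathcal B|\le\kappa T)\le\mathbb E(1-\eta)^{|\mathcal B|}\le e^{-\gamma_1T}.$$
For small $\kappa$, this gives $P(|\mathcal B|\le\kappa T)\to0$. Since $N\le T$, a uniform seed lies in $\mathcal B$ with probability at least $\kappa-o(1)$. Together with (b), this proves (c) and completes Theorem 1.

**Theorem 2.** The upper bound is Theorem 1(a). For the lower bound, fix a network large enough that $j/N\in I$ for some integer $j$. Examine the nodes reached by damage one at a time. If the damage reaches size $j$, then with probability at least $s^{-N}$ no unexamined node is open, and it stops there. Thus
$$P(d\in I)\ge s^{-T}P\big(d>\max I,\ N\ge1/|I|\big).$$
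The last probability is bounded away from zero by Theorem 1(c).

**Theorem 3.** Take $\eta=1$ and let $Z$ consist of all survivors. Then $d=1$, and a final slot has colour 1 exactly when its source is a node. By Lemmas 1, 2 and 4, every limit law of the summary is carried by summaries of regular solutions. By Lemma 3, these have $x(0)=\beta$. ∎

## 6. Conclusion

The area of zero frequency seen in simulations reflects an exponentially small probability. Whenever the right peak exists, the complexity threshold defined by this area grows logarithmically with the number of trials. This holds for both growth rules, with or without removal.

The removal fraction also decides where the peak lies and whether it exists. In scale-free networks, insertion lengthens the paths from the environment while removal shortens them. Removal prevails above $\rho=1/(K+1)$, and the damage multiplication coefficient $pK$ is then replaced by $p(1-\rho)/\rho$. At $\rho=(s-1)/(2s-1)$ this coefficient reaches one, and macroscopic avalanches disappear for every $K$.

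The exact exponential rate in the gap, the limiting weight of the right peak and the distribution of damage on the outputs remain to be determined.
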